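# Resonant instabilities of bright soliton trains in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the equilibrium and the low-lying modes of a train of $n$ bright solitons from the three-dimensional Gross-Pitaevskii equation in an elongated trap, with controlled errors. A pair of solitons with phase difference $\pi$ is linearly stable. Every longer train has at least $n-2$ windows of oscillatory instability, at atom numbers for which each soliton is itself stable. We obtain their positions and growth rates.

*Introduction.* — A wave packet can keep its shape when a focusing nonlinearity balances dispersion. In Bose-Einstein condensates with attractive interactions such bright solitons have been observed singly [1] and in trains [2,3], whose members repel each other. Al Khawaja *et al.* [4] explained the repulsion by a phase difference of $\pi$. They treated two solitons with a one-dimensional gaussian ansatz, holding the phases and atom numbers fixed, and expected longer trains to follow in the same way.

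In one dimension the force between solitons is well known [5], and perturbation theory reduces a trapped train to a complex Toda chain [6]. Stationary trains are the excited modes of the trap [7]. Numerically, the higher ones are unstable at weak nonlinearity and regain stability at stronger attraction [8]. Beyond one dimension, trains of up to four solitons with alternating phases have been simulated and found to be robust unless they collapse [9,10]. We know of no analytic theory of their stability.

Here we give such a theory for any number of solitons, and show that alternating phases do not guarantee stability. A train has *position* modes, and it has *phase* modes of negative energy in which the solitons exchange atoms. The ratio of their frequencies is set by a single-soliton quantity $\rho$, which equals one in one dimension. In three dimensions $\rho$ takes every value above one, so the two families cross, and a crossing of modes with opposite energies can cause an instability [11]. We show that it does so at $\rho=3,\,2,\,5/3,\dots,n/(n-2)$.

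We combine the soliton-tail method [12] with the reductions used for clustered states [13] and for their small eigenvalues [14]. The coupling that decides stability is of higher order than the frequencies themselves. We obtain it with the help of exact symmetry identities.

*Single soliton properties.* — We measure length in units of the radial oscillator length $\ell_r$ and time in units of $2/\omega_r$. With $\epsilon=\omega_z/\omega_r$ the Gross-Pitaevskii equation is

$$i\partial_t\psi=(H+\epsilon^2z^2)\psi-|\psi|^2\psi,\qquad H=-\partial_z^2+h,\qquad h=-\nabla_\perp^2+r^2-2. \tag{1}$$

The axial trap frequency is then $2\epsilon$, and the atom number is $(\ell_r/8\pi|a|)\int|\psi|^2$, where $a<0$ is the scattering length. We write $\langle f,g\rangle=\int fg\,d\mathbf x$, without complex conjugation.

For $\epsilon=0$ a soliton is a solution $e^{i\kappa^2t}Q(r,z)$, with $Q$ positive and even in $z$, of

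$$(H+\kappa^2)Q=Q^3 .\tag{2}$$

Let $Q'=\partial_zQ$, $\dot Q=\partial Q/\partial(\kappa^2)$, and

$$M=\int Q^2,\qquad \rho=\frac{M}{\kappa\,dM/d\kappa}=\frac{M}{4\kappa^2\langle Q,\dot Q\rangle}. \tag{3}$$

The operators $K_+=H+\kappa^2-3Q^2$ and $K_-=H+\kappa^2-Q^2$ obey

$$K_-Q=0,\qquad K_+Q'=0,\qquad K_+\dot Q=-Q,\qquad K_-(zQ)=-2Q'. \tag{4}$$

In the Appendix we prove that there is a smooth branch of solitons, $0<\kappa<\kappa_c\le\sqrt2$, with these properties:

- $K_+$ has exactly one negative eigenvalue, and its kernel is spanned by $Q'$.
- $1<\rho<\infty$, with $\rho\to1$ as $\kappa\to0$ and $\rho\to\infty$ as $\kappa\to\kappa_c$.

At $\kappa_c$ the atom number stops growing. This point is usually identified with the collapse threshold, numerically $N|a|/\ell_r\simeq0.675$ [10].

To find the tail of the soliton we write $Q=(H+\kappa^2)^{-1}Q^3$ and expand in axisymmetric eigenfunctions of $h$. The lowest, $\chi=\pi^{-1/2}e^{-r^2/2}$, decays along $z$ at the rate $\kappa$. All others decay at least at the rate $\sqrt{\kappa^2+4}>\sqrt3\,\kappa$. Starting from the usual Agmon decay and iterating, we obtain

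$$Q=A\chi e^{-\kappa|z|}+O(e^{-5\kappa|z|/3}),\qquad 2\kappa A=\int\chi e^{\pm\kappa z}Q^3\,d\mathbf x, \tag{5}$$

in $L^2$ of each plane $z=\text{const}$. Differentiating the integral equation shows that Eq. (5) may be differentiated in $z$ and $\kappa$. Elliptic estimates give the corresponding pointwise decay of $Q$ and its derivatives.

An index $j$ will denote translation to $z_j$, and $\zeta_j=z-z_j$. For $z_k-z_j=\sigma D$ with $\sigma=\pm1$, inserting the tail of $Q_k$ gives

$$\langle Q_j^3,\partial_z^pQ_k\rangle\simeq(\sigma\kappa)^pJ(D),\qquad J(D)=2\kappa A^2e^{-\kappa D}, \tag{6}$$

$$\langle Q_j^3,\dot Q_k'\rangle-\tfrac12\langle\zeta_jQ_j^3,Q_k\rangle\simeq\tfrac{\sigma}{2}(\beta-D)J(D),\qquad \beta=\frac{d\ln(\kappa A)}{d\kappa}. \tag{7}$$

Here $p=0,1,2$, and the errors are $O(e^{-5\kappa D/3})$.

*Soliton train equilibrium.* — We now fix $n\ge2$, keep $\kappa$ in any compact part of $(0,\kappa_c)$, and let $\epsilon$ be small. The symbol $\tilde O(\epsilon^p)$ denotes a uniform bound by $\epsilon^p$ times a power of $|\ln\epsilon|$.

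As we verify below, two out-of-phase solitons interact through the potential $2J(D)$. The positions therefore minimize the strictly convex function

$$W=\epsilon^2M\sum_{j=1}^n z_j^2+2\sum_{j=1}^{n-1}J_j,\qquad J_j=J(D_j),\qquad D_j=z_{j+1}-z_j .$$

With $J_0=J_n=0$, the minimum satisfies $z_j=-z_{n+1-j}$ and

$$\kappa(J_{j-1}-J_j)=\epsilon^2Mz_j. \tag{8}$$

Define the typical spacing $d$ by $2\kappa J(d)=\epsilon^2Md$, so that $e^{-\kappa d}=\tilde O(\epsilon^2)$. Putting $D_j=d+y_j$ and summing Eq. (8), we find that $e^{-\kappa y_j}-j(n-j)$ is $1/d$ times a linear function of the $y_i$. The implicit function theorem then gives

$$D_j=d+O(1),\qquad J_j=\frac{\epsilon^2Md}{2\kappa}\big[j(n-j)+O(1/d)\big]. \tag{9}$$

To construct an exact train we take $u=U+v$, with $U=\sum_js_jQ_j$ and $s_j=(-1)^j$. The centers are symmetric and lie within unit distance of the minimum of $W$. We use the norm $\|v\|_\epsilon^2=\langle\bar v,(H+\epsilon^2z^2+\kappa^2)v\rangle$ and set

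$$L_+=H+\epsilon^2z^2+\kappa^2-3u^2,\qquad L_-=L_++2u^2 .$$

Let $f_j$ stand for any of $Q_j$, $Q_j'$, $\dot Q_j$, $\zeta_jQ_j$. If $\|v\|_\epsilon=\tilde O(\epsilon^2)$, the decay of $Q$ and Sobolev's inequality give

$$f_jf_k=\tilde O(\epsilon^2)\quad(j\ne k),\qquad (L_\pm-K_{\pm,j})f_j=\tilde O(\epsilon^2). \tag{10}$$

Both estimates hold in $L^2$, also after multiplication by $\zeta_j$, and the first holds pointwise as well.

Since $dM/d\kappa>0$, Weinstein's lemma [15] shows that $K_+$ is positive definite on the complement of $Q$ and $zQ$. Likewise, $K_-$ is positive definite on the complement of either $Q$ or $\dot Q$. We localize these statements around each soliton with a quadratic partition of unity of slope $O(1/d)$. The localization costs $O(d^{-2})$, the other solitons and $v$ contribute $o(1)$, and the trap is nonnegative. Hence, for some $c>0$,

$$\begin{aligned}\langle\bar f,L_+f\rangle&\ge c\|f\|_\epsilon^2-c^{-1}\sum_j\big(|\langle Q_j,f\rangle|^2+|\langle\zeta_jQ_j,f\rangle|^2\big),\\ \langle\bar g,L_-g\rangle&\ge c\|g\|_\epsilon^2-c^{-1}\sum_j|\langle\dot Q_j,g\rangle|^2,\end{aligned}\tag{11}$$

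and the second line also holds with $Q_j$ in place of $\dot Q_j$.

Thus $L_+$ has at most $2n$ eigenvalues below a fixed positive number. The translates of the ground state of $K_+$, together with the $Q_j'$, are approximate eigenfunctions that account for all of them. It follows that $L_+$ restricted to the complement of the $Q_j'$ has a uniformly bounded inverse. By Eq. (11), so does $L_-$ on the complement of the $Q_j$.

The stationary equation is $F(u)\equiv L_-u=0$, and

$$F(U)=\epsilon^2z^2U-\Big(U^3-\sum_js_jQ_j^3\Big)=\tilde O(\epsilon^2).$$

The contraction principle gives a unique small $v$, orthogonal to the $Q_j'$, for which $F(U+v)$ lies in their span. It obeys $\|v\|_\epsilon=\tilde O(\epsilon^2)$, depends continuously on the centers, and has the parity of $U$. By Eqs. (6) and (10),

$$\langle F(U+v),s_jQ_j'\rangle=-\epsilon^2Mz_j+\kappa(J_{j-1}-J_j)+\tilde O(\epsilon^{10/3})=-\tfrac12\partial_{z_j}W+\tilde O(\epsilon^{10/3}).$$

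The Hessian of $W$ is at least $2\epsilon^2M$. Brouwer's theorem therefore gives symmetric centers, within $\tilde O(\epsilon^{4/3})$ of the minimum, at which all these projections vanish. This defines the exact stationary train $e^{i\kappa^2t}u$. The shift of the centers changes the matrices below only by $\tilde O(\epsilon^{10/3})$, so we evaluate them at the minimum.

*Soliton train dynamics.* — Perturbations $fe^{-i\Omega t}$ of the real part of $u$ and $-ige^{-i\Omega t}$ of its imaginary part obey the Bogoliubov equations

$$T(\Omega)\binom fg=0,\qquad T(\Omega)=\begin{pmatrix}L_+&-\Omega\\-\Omega&L_-\end{pmatrix}. \tag{12}$$

No symmetry is imposed on $f$ and $g$. The spectrum is discrete, and we call the train stable if it is real.

The answer involves two tridiagonal $n\times n$ matrices. The first is symmetric and defined by $b^T\Lambda b=\sum_jJ_j(b_{j+1}-b_j)^2$. It has eigenvalues $0=\lambda_0<\dots<\lambda_{n-1}$ and unit eigenvectors $e_l$. The second has the entries

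$$C_{j,j+1}=-C_{j+1,j}=\tfrac12(D_j-\beta)J_j,\qquad C_{jj}=\frac{\epsilon^2Mz_j}{2\kappa^2}\Big(\kappa\beta-\frac1\rho\Big). \tag{13}$$

From them we form the position frequencies, the phase frequencies, and their couplings,

$$(\Omega_m^+)^2=4\epsilon^2+\frac{4\kappa^2\lambda_m}{M},\qquad(\Omega_l^-)^2=\rho\,\frac{4\kappa^2\lambda_l}{M},\qquad\gamma_{ml}=\frac{2\kappa\sqrt\rho}{M}\,e_m^TCe_l, \tag{14}$$

and we put $\Delta_{ml}=\Omega_m^+-\Omega_l^-$. **Our main result** is that, for sufficiently small $\epsilon$:

**(a)** The $4n$ eigenvalues nearest to zero are a double zero and, up to $\tilde O(\epsilon^2)$, the numbers $\pm\Omega_m^+$ with $0\le m<n$ and $\pm\Omega_l^-$ with $1\le l<n$. All other eigenvalues are real.

**(b)** The train is stable if $|\Delta_{ml}|>2|\gamma_{ml}|+\epsilon^{9/4}$ for all $m>l\ge1$ with $m-l$ odd. For $n=2$ there is no such pair, and the train is stable.

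**(c)** If $|\Delta_{ml}|<2|\gamma_{ml}|-\epsilon^{9/4}$ for one such pair, the train is unstable, with growth rate $(\gamma_{ml}^2-\Delta_{ml}^2/4)^{1/2}+\tilde O(\epsilon^{13/6})$.

**(d)** For each $m=2,\dots,n-1$, case (c) occurs with $l=m-1$ on an interval of $\kappa$ where $\rho=(m+1)/(m-1)+O(1/d)$. At exact resonance the growth rate in physical units is

$$\Gamma_m=\frac{\omega_z}{4}\Big(\frac d{\ell_z}\Big)^2m^2\sqrt{\frac{(m+1)(n^2-m^2)}{(m-1)(4m^2-1)}}\;\big[1+O(1/|\ln\epsilon|)\big], \tag{15}$$

where $\ell_z=\ell_r/\sqrt\epsilon$ is the axial oscillator length.

We first show that a nonreal eigenvalue is small. Normalize $(f,g)$ in $L^2$ and pair Eq. (12) with $Q_j$, $Q_j'$, $\dot Q_j$ and $\zeta_jQ_j$. By Eqs. (4) and (10), the four quantities

$$\Omega\langle Q_j,f\rangle,\qquad\Omega\langle Q_j',g\rangle,\qquad\Omega\langle\dot Q_j,g\rangle+\langle Q_j,f\rangle,\qquad\Omega\langle\zeta_jQ_j,f\rangle+2\langle Q_j',g\rangle$$

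are $\tilde O(\epsilon^2)$. The overlaps in Eq. (11) are thus $\tilde O(\epsilon^2)(|\Omega|^{-1}+|\Omega|^{-2})$. On the other hand,

$$\langle\bar f,L_+f\rangle+\langle\bar g,L_-g\rangle=2\Omega\,\mathrm{Re}\langle\bar f,g\rangle$$

is real, so it vanishes when $\Omega$ is not. This is compatible with Eq. (11) only if $\Omega=\tilde O(\epsilon)$. From now on we work in a disk of radius $\tilde O(\epsilon)$ that contains all nonreal eigenvalues and twice all the frequencies of Eq. (14).

In this disk we use the $2n$ trial vectors

$$w_j^+=s_j\big(Q_j',\,-\tfrac12\Omega\,\zeta_jQ_j\big),\qquad w_j^-=s_j\big(-\Omega\dot Q_j,\,Q_j\big),$$

for which $Tw_j^\pm=\tilde O(\epsilon^2)$. They are complementary to the subspace where $f\perp Q_j'$ and $g\perp Q_j$ for all $j$. There $T$ has a bounded inverse, so we can eliminate that subspace exactly. The eigenvalues are then the zeros of $\det\mathcal M(\Omega)$, where the $2n\times2n$ matrix $\mathcal M$ is analytic, symmetric, and real for real $\Omega$. The elimination is quadratic in $Tw_j^\pm$, so $\mathcal M$ differs from the matrix $\langle w,Tw\rangle$ by $\tilde O(\epsilon^4)$. Using Eqs. (3), (4) and (10),

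$$\mathcal M=\begin{pmatrix}P-\tfrac14M\Omega^2&-\Omega\hat C\\-\Omega\hat C^T&B+\dfrac{M\Omega^2}{4\kappa^2\rho}\end{pmatrix}+\tilde O(\epsilon^4),$$

with

$$P_{jk}=s_js_k\langle Q_j',L_+Q_k'\rangle,\qquad B_{jk}=s_js_k\langle Q_j,L_-Q_k\rangle,$$

$$\hat C_{jk}=s_js_k\big[\langle Q_j',L_+\dot Q_k+Q_k\rangle+\tfrac12\langle\zeta_jQ_j,L_-Q_k\rangle\big].$$

For $j\ne k$ each entry is an integral of some $f_jf_k$ against $L_+-K_{+,k}=\epsilon^2z^2-3(u^2-Q_k^2)$, or against its analog for $L_-$. By Eq. (10), only the term $Q_j^2$ in $u^2-Q_k^2$ contributes more than $\tilde O(\epsilon^4)$, and only for neighbors. An integration by parts and Eqs. (6) and (7) give, for $k=j+\sigma$,

$$P_{jk}=-\kappa^2J,\qquad B_{jk}=J,\qquad\hat C_{jk}=\tfrac\sigma2(D-\beta)J,$$

up to $\tilde O(\epsilon^{10/3})$, where $D$ and $J$ belong to that bond.

The diagonal entries depend on the unknown correction $v$. We fix them through the exact identities

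$$L_-u=0,\qquad L_+u'=-2\epsilon^2zu,\qquad L_-(\zeta_ku)=-2u'.$$

Summing an entry over $j$ produces $U=u-v$ or its derivative. The part containing $v$ is $\tilde O(\epsilon^4)$, because it is paired with a function of size $\tilde O(\epsilon^2)$. To this accuracy

$$\sum_jB_{jk}=0,\qquad\sum_jP_{jk}=-2\epsilon^2\langle zQ_k,Q_k'\rangle=\epsilon^2M .$$

In $\hat C$ we write $\zeta_j=\zeta_k+z_k-z_j$. The first term of $\hat C$ sums to $s_k[\langle u',Q_k\rangle-2\epsilon^2\langle zu,\dot Q_k\rangle]$, and the $\zeta_k$ part of the second sums to $-s_k\langle u',Q_k\rangle$. This leaves

$$\sum_j\hat C_{jk}=-\frac{\epsilon^2Mz_k}{2\kappa^2\rho}+\frac12\sum_j(z_k-z_j)B_{jk}.$$

Subtracting the off-diagonal entries and using Eq. (8), we find $P=\kappa^2\Lambda+\epsilon^2M$, $B=-\Lambda$ and $\hat C=C$, all up to $\tilde O(\epsilon^{10/3})$. In the basis $e_l$, and after rescaling the two blocks,

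$$\mathcal M=\begin{pmatrix}(\Omega^+)^2-\Omega^2&-2\Omega\gamma\\-2\Omega\gamma^T&\Omega^2-(\Omega^-)^2\end{pmatrix}+\tilde O(\epsilon^{10/3}), \tag{16}$$

where $\Omega^\pm$ are diagonal and $\gamma=\tilde O(\epsilon^2)$. The opposite signs of the diagonal blocks express the negative energy of the phase modes.

*Resonances.* — By Eq. (9), $\Lambda$ is to leading order proportional to the difference operator with bond weights $j(n-j)$. These weights vanish at $j=0$ and $j=n$, so the operator maps $j^l$ to $l(l+1)j^l$ plus lower powers. Hence

$$\lambda_l=\frac{\epsilon^2Md}{2\kappa}\big[l(l+1)+O(1/d)\big], \tag{17}$$

and $e_l$ is, up to $O(1/d)$, the normalized discrete Chebyshev polynomial of degree $l$. Frequencies within one family are therefore at least of order $\epsilon$ apart. Since $\rho>1$, the same is true of $\Omega_m^+$ and $\Omega_l^-$ unless $m>l\ge1$.

Draw a disk of radius $\epsilon^{3/2}$ around zero, and disks of radius $\epsilon^2|\ln\epsilon|^q$ around the nonzero $\pm\Omega_m^+$ and $\pm\Omega_l^-$. For large enough $q$, the diagonal part of Eq. (16) dominates outside them. By Rouché's theorem, each connected component contains as many zeros of $\det\mathcal M$ as of the diagonal determinant.

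The disk around zero contains two zeros. The vector $(0,u)$ is an exact zero mode, and $\det\mathcal M$ is even because $g\to-g$ reverses $\Omega$. Both zeros therefore lie exactly at the origin, which completes the proof of (a). Any other isolated disk contains one zero, and it is real because nonreal zeros come in conjugate pairs.

It remains to treat two overlapping disks, around $\Omega_m^+$ and $\Omega_l^-$. The reflection $z\to-z$ commutes with $T$ and sends $w_j^\pm$ to $\pm(-1)^nw^\pm_{n+1-j}$, while $e_l$ has parity $(-1)^l$. For even $m-l$ the two modes thus lie in different invariant blocks. Each block has one zero in the component, and it is real.

For odd $m-l$ we eliminate all other modes. Their diagonal entries are at least of order $\epsilon^2$ and their couplings are $\tilde O(\epsilon^3)$, so this costs only $\tilde O(\epsilon^4)$. Dividing the remaining $2\times2$ determinant by $4\Omega^2$ and completing the square gives

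$$(\Omega-\bar\Omega+\eta_1)^2=(\tfrac12\Delta_{ml}+\eta_2)^2-(\gamma_{ml}+\eta_3)^2,\qquad\bar\Omega=\tfrac12(\Omega_m^++\Omega_l^-). \tag{18}$$

The functions $\eta_i(\Omega)$ are $\tilde O(\epsilon^{7/3})$ and real on the real axis.

In case (b) the right-hand side is positive for real $\Omega$. The left-hand side vanishes at a real point near $\bar\Omega$, and it exceeds the right-hand side at both real ends of the component. Both zeros are therefore real.

In case (c) the right-hand side is negative for real $\Omega$, so neither zero is real. It equals $\Delta_{ml}^2/4-\gamma_{ml}^2+\tilde O(\epsilon^{13/3})$, which gives the stated growth rate.

For (d) we must show that the coupling does not vanish. With $Z=\mathrm{diag}(z_j)$, Eq. (13) reads $C=-\frac12[\Lambda,Z]+O(\epsilon^2d)$, so that

$$e_m^TCe_l=-\tfrac12(\lambda_m-\lambda_l)\,e_m^TZe_l+O(\epsilon^2d).$$

Since $z_j=d\,[j-(n+1)/2]+O(1)$, the three-term recurrence of the discrete Chebyshev polynomials [16] yields

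$$|e_m^TZe_{m-1}|=\frac{md}{2}\sqrt{\frac{n^2-m^2}{4m^2-1}}+O(1).$$

Together with Eq. (17), this gives

$$|\gamma_{m,m-1}|=\tfrac12\epsilon^2d^2m^2\sqrt{\rho\,\frac{n^2-m^2}{4m^2-1}}\;\big[1+O(1/d)\big]. \tag{19}$$

Finally,

$$\left(\frac{\Omega_m^+}{\Omega_{m-1}^-}\right)^2=\frac{m+1}{(m-1)\rho}+O(1/d).$$

Because $\rho$ is continuous and ranges over $(1,\infty)$, the detuning $\Delta_{m,m-1}$ changes sign inside a compact part of $(0,\kappa_c)$ that does not depend on $\epsilon$. Around a zero of the detuning the inequality in (c) holds. Inserting $\rho=(m+1)/(m-1)+O(1/d)$ in Eq. (19) gives Eq. (15) and proves (d).

*Conclusions.* — We have obtained the low-lying spectrum of a three-dimensional soliton train and a stability criterion that is sharp up to detunings of order $\epsilon^{9/4}$. The lowest position mode is the Kohn mode. For a pair at distance $D$, Eqs. (8) and (14) give the relative frequency $\omega_z\sqrt{1+\kappa D}$ and the phase frequency $\omega_z\sqrt{\rho\kappa D}$. In general $(\Omega_l^-)^2=\rho[(\Omega_l^+)^2-\omega_z^2]$, so the spectrum provides a measurement of $\rho$.

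The stability of a pair does not carry over to longer trains. At fixed $\rho<n/(n-2)$ a train is stable in a sufficiently weak axial trap. Three solitons become unstable near $\rho=3$, with growth rate $\omega_z(d/\ell_z)^2$ to leading order, and for long trains the first window lies close to the one-dimensional limit. Neither frozen phases nor the cubic one-dimensional equation, where $\rho=1$, can produce these resonances.

The effect need not be slow. The experiment of Ref. [2] had $\epsilon\simeq0.005$ and $N|a|/\ell_r\simeq0.6$ per soliton [10]. The small-$\kappa$ values $M=8\pi\kappa$ and $A=4\sqrt\pi\kappa$ then give $d\approx\ell_z$, so growth rates of order $\omega_z$ are indicated. This is only an estimate, because the corrections to Eq. (15) are logarithmic and the observed trains were not at rest.

Our results concern the linear stability of stationary trains, at fixed $n$ and small $\epsilon$. We have not treated train formation or the nonlinear stage of the instability. The criterion also covers resonances with $m-l=3,5,\dots$, but their coupling vanishes at leading order, and we have not determined which of them open.

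*Appendix: the soliton branch.* — Call a positive, axisymmetric, even solution of Eq. (2) *regular* if $K_+$ has exactly one negative eigenvalue, its kernel is spanned by $Q'$, and $\langle Q,K_+^{-1}Q\rangle<0$. By the implicit function theorem, a regular solution lies on a smooth curve of regular solutions. Regularity implies [15]

$$K_+\ge0\quad\text{on }Q^\perp. \tag{20}$$

*(i) Small $\kappa$.* This limit is known [17], and we include a short argument. Setting $Q=\kappa q(r,\kappa z)$ gives $q=G_\kappa q^3$, with $G_\kappa=(1-\partial_z^2+h/\kappa^2)^{-1}$. As $\kappa\to0$, $G_\kappa$ converges in norm, from $L^2$ to the energy space, to $(1-\partial_z^2)^{-1}$ times the projection on $\chi$.

The limiting solution is $q=2\sqrt\pi\chi\,\mathrm{sech}\,z$. For it, $G_0q^2$ has the simple eigenvalues $1,\frac13,\frac16,\dots$, and the eigenfunction for $\frac13$ is odd. The solution therefore continues to small $\kappa$, where $q$ and $q'$ remain the eigenfunctions for the two largest eigenvalues, $1$ and $\frac13$. The Birman-Schwinger principle gives $Q>0$ and the required spectrum of $K_+$. Moreover,

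$$\rho^{-1}=-4\langle q,(1-3G_\kappa q^2)^{-1}G_\kappa q\rangle/\langle q,q\rangle$$

tends to its one-dimensional value $1$. Let $(0,\kappa_c)$ be the maximal interval on which this branch is regular.

*(ii) Bounds.* Put $I=\int Q^4$ and $V=\int r^2Q^2$. The virial identities are $\int Q'^2=I/4$ and $\int|\nabla_\perp Q|^2=V+I/2$. With Eq. (2) they give

$$(2-\kappa^2)M=2V-I/4,\qquad 3I/4=\kappa^2M+\langle Q,hQ\rangle .$$

Applying Eq. (20) to an isotropic dilation at fixed $M$ gives $8V\ge3I/2$. Hence $I\le8(2-\kappa^2)M$, and $\kappa_c\le\sqrt2$.

Next, $f=Q+zQ'$ obeys $\langle Q,f\rangle=M/2$ and $\langle f,K_+f\rangle=-3I/4$. Applying Eq. (20) to $f-M\dot Q/(2\langle Q,\dot Q\rangle)$ gives

$$\rho\ge\frac{3I}{4\kappa^2M}=1+\frac{\langle Q,hQ\rangle}{\kappa^2M}>1 .$$

The last inequality is strict because no solution has the pure transverse profile $\chi$. Thus $M/\kappa$ decreases, and $M$ and $I$ are bounded along the branch.

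*(iii) Absence of further zero modes.* We show that Eq. (20) alone forces the kernel of $K_+$ to be spanned by $Q'$. Since $\langle Q,K_+Q\rangle<0$, there is exactly one negative eigenvalue $E_0$. Let $w_0>0$ be its normalized eigenfunction.

On functions odd in $z$ we have $K_+\ge0$. So $Q'$ is the simple ground state of that sector, and $Q'<0$ for $z>0$. On functions odd in a transverse coordinate $x$ we also have $K_+\ge0$. Since $K_+(-\partial_xQ)=2xQ$, a zero-energy ground state is impossible there. This excludes nonaxisymmetric zero modes, and the maximum principle gives $\partial_rQ<0$. Applied to

$$K_+\partial_xQ'=6QQ'\partial_xQ-2xQ'>0\qquad(x,z>0),$$

it gives $\partial_rQ'>0$. Hence $Q^2$ decreases in $r$ and $z$ on the quadrant $r,z>0$, and $\partial_r\partial_zQ^2>0$ there.

For the remaining, fully symmetric sector we use total positivity. A positive function is called MTP$_2$ if its logarithm is supermodular, meaning that its mixed second differences are nonnegative. We need three facts [18]:

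- Products, and marginals with respect to product measures, of MTP$_2$ functions are MTP$_2$.
- For an MTP$_2$ density in $(X,Y)$, the conditional mean of an increasing function of $Y$ increases with $X$.
- Under an MTP$_2$ density, increasing functions have nonnegative covariance.

On the quadrant, the kernel of $e^{-tH}$ is a product of one-variable factors with $I_0(b_1r_1r_2)\cosh(b_2z_1z_2)$, where $b_i>0$. It is therefore MTP$_2$. By the inequalities above, $\exp[t(3-2s)Q^2]$ is MTP$_2$ in $(r,z,s)$ for $s\in\{0,1\}$. The Trotter formula shows that the heat kernels of $K_+$ $(s=0)$ and $K_-$ $(s=1)$ are jointly MTP$_2$ in all variables, including $s$. Letting $t\to\infty$, we conclude that $\varphi=\ln w_0$ obeys $\partial_r\partial_z\varphi\ge0$, and that $\theta=Q/w_0$ is nondecreasing in $r$ and $z$.

Both derivatives of $\theta$ are in fact positive in the open quadrant. Indeed,

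$$\nabla^2\theta+2\nabla\varphi\cdot\nabla\theta=(2Q^2+E_0)\theta .$$

At a zero of $\partial_r\theta$, which is a minimum, differentiation would give

$$0\le\nabla^2\partial_r\theta+2(\partial_r\partial_z\varphi)\,\partial_z\theta=2\theta\,\partial_rQ^2<0 .$$

The same argument applies to $\partial_z\theta$.

Suppose now that $K_+$ has symmetric zero modes. They are orthogonal to $Q$, since otherwise a combination with $w_0$ would violate Eq. (20). Bounded increasing functions span a dense set, so for one of them, $\eta$, the projection $w$ of $w_0\eta$ on these zero modes is nonzero. By the second fact, $w_0^{-1}e^{-tK_+}(w_0\eta)$ is increasing. Subtracting its constant ground-state part and letting $t\to\infty$ shows that $w/w_0$ is increasing.

For any smooth $\xi$ with compact support in the open quadrant, $\theta+\delta\xi$ is increasing for small $\delta$ of either sign. The third fact, for the density $w_0^2$, then gives

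$$0\le\langle w,Q\rangle+\delta\langle w,w_0\xi\rangle=\delta\langle w,w_0\xi\rangle .$$

Hence $w=0$, a contradiction.

*(iv) The end of the branch.* As $\kappa\to\kappa_c$, the solitons are bounded in the energy space by (ii). The radial trap controls their tails in $r$. Monotonicity in $z$ gives $\int Q^2d^2r\le M/(2|z|)$, and with the two-dimensional Gagliardo-Nirenberg inequality this controls their $L^4$ tails in $z$. A subsequence therefore converges in $L^4$ and, by Eq. (2), in the energy space.

The limit is nonzero because $M$ increases. It is a positive solution that obeys Eq. (20), so by (iii) it has no further zero modes. The branch thus continues smoothly through $\kappa_c$. Regularity can then fail there only through $dM/d\kappa=0$, which means that $\rho\to\infty$.

**References**

[1] L. Khaykovich *et al.*, Science **296**, 1290 (2002).

[2] K. E. Strecker, G. B. Partridge, A. G. Truscott, and R. G. Hulet, Nature **417**, 150 (2002).

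[3] S. L. Cornish, S. T. Thompson, and C. E. Wieman, Phys. Rev. Lett. **96**, 170401 (2006); J. H. V. Nguyen, D. Luo, and R. G. Hulet, Science **356**, 422 (2017).

[4] U. Al Khawaja, H. T. C. Stoof, R. G. Hulet, K. E. Strecker, and G. B. Partridge, Phys. Rev. Lett. **89**, 200404 (2002).

[5] V. I. Karpman and V. V. Solov'ev, Physica D **3**, 487 (1981); J. P. Gordon, Opt. Lett. **8**, 596 (1983).

[6] V. S. Gerdjikov, B. B. Baizakov, M. Salerno, and N. A. Kostov, Phys. Rev. E **73**, 046606 (2006).

[7] Yu. S. Kivshar, T. J. Alexander, and S. K. Turitsyn, Phys. Lett. A **278**, 225 (2001).

[8] D. A. Zezyulin, G. L. Alfimov, V. V. Konotop, and V. M. Pérez-García, Phys. Rev. A **78**, 013606 (2008).

[9] L. Salasnich, A. Parola, and L. Reatto, Phys. Rev. A **66**, 043603 (2002).

[10] N. G. Parker, S. L. Cornish, C. S. Adams, and A. M. Martin, J. Phys. B **40**, 3127 (2007); see also arXiv:0802.4275.

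[11] R. S. MacKay, in *Nonlinear Phenomena and Chaos*, edited by S. Sarkar (Hilger, Bristol, 1986). For such crossings with dark solitons, see G. Theocharis *et al.*, arXiv:0909.2122.

[12] K. A. Gorshkov and L. A. Ostrovsky, Physica D **3**, 428 (1981).

[13] X. Kang and J. Wei, Adv. Differential Equations **5**, 899 (2000); T. D'Aprile and A. Pistoia, Ann. Inst. H. Poincaré C **26**, 1423 (2009).

[14] B. Sandstede, Trans. Amer. Math. Soc. **350**, 429 (1998).

[15] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).

[16] *NIST Handbook of Mathematical Functions* (Cambridge University Press, 2010), Sec. 18.22, Hahn polynomials with both parameters zero.

[17] Y. Hong and S. Jin, arXiv:2107.05185; see also X. Zhong, arXiv:2610.14585.

[18] S. Karlin and Y. Rinott, J. Multivariate Anal. **10**, 467 (1980); C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971).
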